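\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On centres of triangles and the stability of hyperbolicity\\ under measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delabie, Koivisto, Le Ma\^itre and Tessera showed that hyperbolicity passes through cobounded measure equivalence couplings whose cocycles are integrable enough. We give a short, self-contained proof of their theorem, under weaker integrability assumptions. The idea is to carry a single point, the centre of a triangle, from one group to the other. The same idea shows that hyperbolicity is an invariant of $\LL^\infty$ measure equivalence, and that Shalom's exponent $N-1$ is the threshold for uniform lattices in $\SO(N,1)$.
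\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ and $\Lambda$ be groups with finite symmetric generating sets $S_\Gamma$ and $S_\Lambda$. In both groups, $|\cdot|$ is the word length and $d$ the left-invariant word metric. A \textbf{measure equivalence coupling} from $\Gamma$ to $\Lambda$ consists of commuting measure-preserving actions of the two groups on a nonzero standard measure space $(\Omega,\mu)$, both written $*$, and of two sets $X_\Gamma,X_\Lambda$ of finite measure such that
\[
\Omega=\bigsqcup_{\gamma\in\Gamma}\gamma*X_\Gamma=\bigsqcup_{\lambda\in\Lambda}\lambda*X_\Lambda .
\]
It is \textbf{cobounded} if $X_\Gamma\subseteq F*X_\Lambda$ for some finite $F\subseteq\Lambda$. Its \textbf{cocycles} $\alpha\colon\Gamma\times X_\Lambda\to\Lambda$ and $\beta\colon\Lambda\times X_\Gamma\to\Gamma$ are determined by
\[
\gamma\cdot x:=\alpha(\gamma,x)*\gamma*x\in X_\Lambda,\qquad
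\lambda\cdot x:=\beta(\lambda,x)*\lambda*x\in X_\Gamma .
\]
These formulas also define measure-preserving actions of $\Gamma$ on $X_\Lambda$ and of $\Lambda$ on $X_\Gamma$. Given non-decreasing functions $\varphi$ and $\psi$, the coupling is \textbf{$(\varphi,\psi)$-integrable} if, for some $\eps>0$, the functions $\varphi(\eps|\alpha(s,\cdot)|)$ and $\psi(\eps|\beta(t,\cdot)|)$ are integrable for all $s\in S_\Gamma$ and $t\in S_\Lambda$. One writes $\LL^p$ for the $p$-th power function, and $\LL^\infty$ when essential boundedness is required.

\paragraph{Stability of hyperbolicity.}
Integrability alone, with a small exponent, does not preserve hyperbolicity. Shalom's proof of \cite[Thm.~3.6]{Sha} gives a cobounded coupling from a uniform lattice of $\SO(N,1)$ to a non-uniform one which is $(\LL^p,\LL^\infty)$-integrable for all $p<N-1$ (see \cite[\S1]{DKLMT}). For $N\geq3$, only the first lattice is hyperbolic. Delabie, Koivisto, Le Ma\^itre and Tessera \cite{DKLMT} proved that stronger integrability rules out such examples. Our Theorem~\ref{thm:main} contains both forms of their main result, \cite[Thms.~4.1 and~4.2]{DKLMT}, and has the two consequences below. Here $\vol(r)$ is the cardinality of a closed ball of radius $r$ in $\Gamma$, and $\ent(S_\Gamma)=\lim_r\frac1r\log\vol(r)$.

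\begin{thmintro}\label{thm:Lp}
Suppose that $\Gamma$ is $\delta$-hyperbolic and that $p>1+\delta\ent(S_\Gamma)/\log2$. If some cobounded coupling from $\Gamma$ to $\Lambda$ is $(\LL^p,\LL^\infty)$-integrable, then $\Lambda$ is hyperbolic.
\end{thmintro}

\begin{thmintro}\label{thm:exp}
Suppose that $\Gamma$ is hyperbolic and that $p>0$. If some cobounded coupling from $\Gamma$ to $\Lambda$ is $(\exp(t^p),\LL^{1+1/p})$-integrable, then $\Lambda$ is hyperbolic.
\end{thmintro}

In \cite[Cors.~4.3 and~4.4]{DKLMT}, the first statement is proved for $p>2+108\,\delta\ent(S_\Gamma)$, and the second under the stronger condition $\LL^{1+1/q}$ with $0<q<p$.

\paragraph{The proof by embedded cycles.}
The only earlier proof we know is that of \cite{DKLMT}. It starts from the theorem of Hume and Mackay that non-hyperbolic graphs contain long bi-Lipschitz cycles \cite[Prop.~5.1]{HM}, which rests on Papasoglu's theorem on thin bigons \cite{Pap}. The coupling is rebuilt over a finite extension of $\Gamma$, so that $\alpha$ inverts $\beta$. A long cycle of $\Lambda$ is then sent to $\Gamma$ by a random map, and all distances between pairs of its points are estimated from above and from below. The outcome contradicts a bound on the distortion of cycles in hyperbolic spaces \cite[Prop.~2.2]{DKLMT}.

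\paragraph{Sketch of proof.}
Take three paths of length at most $n$ forming a triangle in $\Lambda$, and send them to $\Gamma$ by the same random map. The images of the corners span a geodesic triangle, whose centre is close to the image of each path. Send this one point back to $\Lambda$. A union bound shows that, with positive probability, it lands within $o(n)$ of all three paths. The existence of such points implies hyperbolicity, by an elementary argument which we give in full.

Thus the theorems of Hume--Mackay and Papasoglu, the distortion bound, the auxiliary coupling and the estimates on pairs of points are all dispensed with. What we keep from \cite{DKLMT} is the random map, the use of the classical Lemma~\ref{lem:log}, and the idea of summing Markov's inequality over a ball of $\Gamma$.

\paragraph{Further results and questions.}
The method also answers Questions~1.8 and~1.3 of \cite{DKLMT}, the latter for $\SO(N,1)$ and for couplings oriented as in Shalom's example.

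\begin{thmintro}\label{thm:further}
The group $\Lambda$ is hyperbolic in each of the following cases.
\begin{itemize}
\item[(i)] $\Gamma$ is hyperbolic and there is an $(\LL^\infty,\LL^\infty)$ coupling from $\Gamma$ to $\Lambda$, cobounded or not.
\item[(ii)] $\Gamma$ is a uniform lattice in $\SO(N,1)$, where $N\geq2$, and there is a cobounded $(\LL^p,\LL^\infty)$ coupling from $\Gamma$ to $\Lambda$ with $p>N-1$.
\end{itemize}
\end{thmintro}

We do not know whether (ii) holds for $p=N-1$ when $N\geq 3$, nor whether coboundedness is needed in Theorems~\ref{thm:Lp} and~\ref{thm:exp}.

\paragraph{Plan of the paper.}
The geometry is in \S\ref{sec:geom}, and \S\ref{sec:me} collects a few formulas on couplings. The main theorem and Theorems~\ref{thm:Lp} and~\ref{thm:exp} are proved in \S\ref{sec:rigid}. Theorem~\ref{thm:further} is treated in \S\ref{sec:further}, on which nothing else depends.

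\section{Geometric preliminaries}\label{sec:geom}

A geodesic space is \textbf{$\delta$-hyperbolic} if each side of each geodesic triangle lies in the closed $\delta$-neighbourhood of the union of the other two. For a group, this refers to its Cayley graph with edges of length one. In a $\delta$-hyperbolic space, a side of a geodesic triangle is connected and covered by the closed $\delta$-neighbourhoods of the other two sides, both of which it meets. So some point is within $\delta$ of all three sides. We call it a \textbf{centre} of the triangle.

The following lemma is classical, see \cite[III.H.1.6]{BH}.

\begin{lemma}\label{lem:log}
Let $p_0,\dots,p_m$ be points of a $\delta$-hyperbolic space, with $1\leq m\leq2^j$. Every point of a geodesic $[p_0,p_m]$ is within $j\delta$ of some geodesic $[p_i,p_{i+1}]$.
\end{lemma}

\begin{proof}
This is trivial if $m=1$. Otherwise the point is within $\delta$ of $[p_0,p_l]$ or of $[p_l,p_m]$, where $l=\lceil m/2\rceil$, and we conclude by induction on $j$.
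\end{proof}

Let $n\geq1$. An \textbf{$n$-triangle} $T$ in a connected graph is a closed edge path cut into three consecutive paths $P_1,P_2,P_3$ of length at most $n$, its \textbf{sides}. The sides need not be geodesics. We write $u\in T$ when $u$ is one of the at most $3n$ vertices on $T$, and we set
\[
\rad(T)=\min_{z}\max_i d(z,P_i),\qquad \eta(n)=\max\{\rad(T): T\text{ an $n$-triangle}\},
\]
where $z$ ranges over the vertices of the graph. The function $\eta$ is non-decreasing, and $\eta(n)\leq n$.

The next criterion is a variant of Bonk's characterization of hyperbolicity by detours \cite{Bon}, and of Gromov's by sublinearly thin triangles (see \cite{FS}). Its proof combines the usual argument for the Morse lemma \cite[III.H.1.7]{BH} with a nearest point trick found for instance in \cite{MM}.

\begin{proposition}\label{prop:crit}
A connected graph with $\eta(n)=o(n)$ is hyperbolic.
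\end{proposition}

\begin{proof}
Call an edge path \emph{tight} if the length of each subpath is at most three times the distance between its ends. Let $P,Q$ be tight paths with the same ends, let $v$ be a vertex of $P$ farthest from $Q$, and put $D=d(v,Q)$. We first bound $D$, which we may assume positive.

Starting at $v$, walk $6D$ steps along $P$ in each direction, stopping early if $P$ ends. Call the vertices reached $v_-$ and $v_+$. Join $v_\pm$ to a nearest vertex $q_\pm$ of $Q$ by a geodesic, which has length at most $D$. This geodesic stays at distance at least $D$ from $v$, because either $d(v,v_\pm)\geq2D$ or $v_\pm=q_\pm$. Since $d(q_-,q_+)\leq14D$, the part of $Q$ between $q_-$ and $q_+$ has length at most $42D$. We thus get a path $Q'$ between $v_-$ and $v_+$, of length at most $44D$, with $d(v,Q')\geq D$.

The parts of $P$ from $v_-$ to $v$ and from $v$ to $v_+$ form a $44D$-triangle with $Q'$. So, with $e=\eta(44D)$, some vertex $z$ is within $e$ of $Q'$ and of two vertices of $P$ lying on either side of $v$. The subpath of $P$ joining these two vertices contains $v$ and has length at most $6e$. Hence $d(v,z)\leq4e$, and
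\[
D\leq d(v,Q')\leq5\,\eta(44D).
\]
As $\eta(n)=o(n)$, this gives $D\leq D_0$, where $D_0$ depends only on the graph.

Now take a geodesic triangle with corners $x_1,x_2,x_3$. As usual in a graph, it suffices to consider corners which are vertices. Let $m$ be a vertex of $[x_1,x_2]$ nearest to $x_3$. For vertices $y\in[x_1,x_2]$ and $y'\in[m,x_3]$ we have $d(m,y')\leq d(y,y')$, and therefore
\[
d(y,m)+d(m,y')\leq d(y,y')+2d(m,y')\leq3d(y,y').
\]
So $[x_i,m]\cup[m,x_3]$ is tight for $i=1,2$, and its vertices are within $D_0$ of the tight path $[x_i,x_3]$. Hence $[x_1,x_2]$ lies within $D_0+1$ of the union of the other two sides.
\end{proof}

\section{Preliminaries on couplings}\label{sec:me}

Fix a coupling from $\Gamma$ to $\Lambda$, scaled so that $\mu(X_\Gamma)=1$. Put
\[
a(y)=\max_{s\in S_\Gamma}|\alpha(s,y)|\quad(y\in X_\Lambda),\qquad
b(y)=\max_{t\in S_\Lambda}|\beta(t,y)|\quad(y\in X_\Gamma),
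\]
and extend $a$ to a $\Lambda$-invariant function on $\Omega$.

\subsection{The height function}

The \textbf{height} of a point $\omega\in\lambda*X_\Lambda$ is $h(\omega)=|\lambda|$. If $\omega=\lambda*y$ with $y\in X_\Lambda$, and $s\in S_\Gamma$, then $s*\omega\in\lambda\alpha(s,y)\inv*X_\Lambda$. So $h(s*\omega)\leq h(\omega)+a(\omega)$. Writing $\gamma\in\Gamma$ as a shortest word $s_m\cdots s_1$, we obtain
\begin{equation}\label{eq:height}
h(\gamma*\omega)\leq h(\omega)+\sum_{0\leq i<|\gamma|}a(s_i\cdots s_1*\omega).
\end{equation}

Suppose that the coupling is cobounded, say $X_\Gamma\subseteq F*X_\Lambda$. Then $h$ is bounded on $X_\Gamma$, and for all $\gamma\in\Gamma$ and $\tau\geq0$,
\begin{equation}\label{eq:tail}
\mu\{y\in X_\Gamma: a(\gamma*y)>\tau\}\leq|F|\,\mu\{y\in X_\Lambda:a(y)>\tau\}.
\end{equation}
Indeed, the set $\{\omega:a(\gamma*\omega)>\tau\}$ is $\Lambda$-invariant, so it meets all $\Lambda$-translates of $X_\Lambda$ in the same measure. On $X_\Lambda$ we have $a(\gamma*y)=a(\gamma\cdot y)$, and $y\mapsto\gamma\cdot y$ preserves the measure.

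\subsection{Passing from one group to the other}

Each $x\in X_\Gamma$ defines maps $f=f_x\colon\Lambda\to\Gamma$ and $g=g_x\colon\Gamma\to\Lambda$ by
\[
u\inv*x\in f(u)*X_\Gamma,\qquad w\inv*x\in g(w)*X_\Lambda .
\]
For $u\in\Lambda$, put $x_u=u\inv\cdot x=f(u)\inv*u\inv*x$. The map $x\mapsto x_u$ preserves the measure on $X_\Gamma$.

For $t\in S_\Lambda$ we have $tu\inv*x=f(u)*t*x_u$, so $f(ut\inv)=f(u)\beta(t,x_u)\inv$. Hence
\begin{equation}\label{eq:step}
d(f(u),f(u'))\leq b(x_u)\quad\text{whenever $u,u'\in\Lambda$ are adjacent.}
\end{equation}
Moreover $w\inv f(u)*x_u=u\inv*w\inv*x$ belongs to $u\inv g(w)*X_\Lambda$. Hence
\begin{equation}\label{eq:back}
d(u,g(w))=h\big(w\inv f(u)*x_u\big)\quad\text{for all $u\in\Lambda$ and $w\in\Gamma$.}
\end{equation}

\section{Rigidity of hyperbolicity}\label{sec:rigid}

We state the main theorem, derive its special cases, and then prove it. Letting $\psi$ take the value $\infty$ allows us to treat bounded and unbounded cocycles together.

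\begin{theorem}\label{thm:main}
Let $\Gamma$ be $\delta$-hyperbolic, and let $\varphi\colon[0,\infty)\to[0,\infty)$ and $\psi\colon[0,\infty)\to[0,\infty]$ be non-decreasing. Consider a cobounded coupling from $\Gamma$ to $\Lambda$ such that $\varphi(|\alpha(s,\cdot)|)$ and $\psi(|\beta(t,\cdot)|)$ are integrable for all $s\in S_\Gamma$ and $t\in S_\Lambda$. Suppose that there is a sequence $r(n)=\delta\log_2n+\rho(n)$, with $\rho(n)\to\infty$, such that
\begin{gather}
\lim_{n\to\infty}\frac{n\vol(r(n))}{\varphi(n/r(n))}=0,\label{eq:phi}\\
\psi(\rho(n))\geq n\quad\text{for all large $n$.}\label{eq:psi}
\end{gather}
Then $\Lambda$ is hyperbolic.
\end{theorem}

If $b\leq M$ almost everywhere, we may take $\psi=0$ on $[0,M]$ and $\psi=\infty$ elsewhere. Condition~\eqref{eq:psi} is then automatic.

\begin{remark}
Theorems~4.1 and~4.2 of \cite{DKLMT} are special cases. Both concern a cobounded coupling with $\varphi(|\alpha(s,\cdot)|)$ integrable, and a sequence $r(n)\to\infty$ with $n^2r(n)\vol(r(n))/\varphi(n/r(n))\to0$. This implies \eqref{eq:phi}. The first theorem further assumes that $\int\psi(|\beta(t,\cdot)|)\,d\mu\leq L$, where $L\geq1$, and that for large $n$
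\[
r(n)/18\geq4(\delta+1)\log_2n+3\psi\inv(3Ln).
\]
Then $\rho(n)\geq\log_2n+\psi\inv(3Ln)$, so $\rho(n)\to\infty$ and \eqref{eq:psi} holds. The second assumes instead that $b$ is essentially bounded and that $r(n)\geq108(\delta+1)\log n$ for large $n$, so again $\rho(n)\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Take $\varphi(t)=t^p$ and $\rho(n)=\log\log n$. Then $\vol(r(n))\leq n^{\delta\ent(S_\Gamma)/\log2+o(1)}$ and $\varphi(n/r(n))=n^{p-o(1)}$, which gives \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The integrability hypotheses of Theorem~\ref{thm:main} hold with $\varphi(t)=\exp((\eps t)^p)$ for some $\eps>0$, and with $\psi(t)=(t/\sigma)^{1+1/p}$ for every $\sigma>0$. Put $\nu=n^{p/(p+1)}$ and $\rho(n)=\sigma\nu$, so that $\psi(\rho(n))=n$. For large $n$ we have $r(n)\leq2\sigma\nu$, whence
\[
\vol(r(n))\leq(|S_\Gamma|+1)^{2\sigma\nu},\qquad\varphi(n/r(n))\geq\exp\big((\eps/2\sigma)^p\,\nu\big).
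\]
So \eqref{eq:phi} holds if $\sigma$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check that the Cayley graph of $\Lambda$ satisfies $\eta(n)=o(n)$.

\medskip\noindent\textbf{Carrying the centre back.}
Put $R_n=1+\delta\log_2(4n)$. We claim that for every $n$-triangle $T$ in $\Lambda$ and every $x\in X_\Gamma$,
\begin{equation}\label{eq:key}
\rad(T)\leq\max\big\{h(\gamma*x_u): u\in T,\ |\gamma|\leq R_n+b(x_u)\big\}.
\end{equation}
This uses neither integrability nor coboundedness. The images under $f$ of the three corners of $T$ span a geodesic triangle. Let $w\in\Gamma$ be within $1$ of a centre of it. Given a side $P$ of $T$, apply Lemma~\ref{lem:log} to the images of its successive vertices. By \eqref{eq:step}, we find $u\in P$ with
\[
d(w,f(u))\leq1+\delta+\delta\lceil\log_2n\rceil+b(x_u)\leq R_n+b(x_u).
\]
(If $P$ is a single vertex, this is immediate.) By \eqref{eq:back} we have $d(g(w),P)\leq h(\gamma*x_u)$, where $\gamma=w\inv f(u)$ has length $d(w,f(u))$. The point $g(w)$ is the same for the three sides, so \eqref{eq:key} follows.

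\medskip\noindent\textbf{Choosing $x$.}
Fix an integer $k\geq1$ and let $n$ tend to infinity. Put $R=R_{kn}+\rho(n)$. The difference $R-r(n)=R_k$ is constant, so $R/r(n)\to1$ and $\vol(R)=O(\vol(r(n)))$. Call $y\in X_\Gamma$ \emph{good} if
\[
b(y)\leq\rho(n)\qquad\text{and}\qquad a(\gamma*y)\leq n/r(n)\ \text{ whenever }|\gamma|\leq R .
\]
By \eqref{eq:psi}, \eqref{eq:tail} and Markov's inequality, the points which are not good have measure at most
\[
\frac1n\int_{\{\psi\circ b\,\geq\,n\}}\psi\circ b\;d\mu+\frac{|F|\vol(R)}{\varphi(n/r(n))}\int_{X_\Lambda}\varphi\circ a\;d\mu .
\]
The functions $\psi\circ b$ and $\varphi\circ a$ are integrable on $X_\Gamma$ and $X_\Lambda$, being finite maxima of integrable functions. So both terms are $o(1/n)$, the first by dominated convergence and the second by \eqref{eq:phi}.

A $kn$-triangle has at most $3kn$ vertices, and each map $x\mapsto x_u$ preserves the measure. So once $n$ is large, every $kn$-triangle $T$ admits a point $x\in X_\Gamma$ such that $x_u$ is good for all $u\in T$. For this $x$, inequalities \eqref{eq:key} and \eqref{eq:height} give
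\[
\rad(T)\leq\sup_{X_\Gamma}h+R\,\frac n{r(n)}\leq2n .
\]
Thus $\eta(kn)\leq2n$ for all large $n$. Since $\eta$ is non-decreasing, $\limsup_m\eta(m)/m\leq2/k$. As $k$ is arbitrary, $\Lambda$ is hyperbolic by Proposition~\ref{prop:crit}.
\end{proof}

\section{Bounded couplings and real hyperbolic lattices}\label{sec:further}

In both parts of Theorem~\ref{thm:further} we again apply Proposition~\ref{prop:crit}. After discarding an invariant null set, we may assume that the essential bounds on the cocycles hold everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:further}(i)]
Suppose that $a,b\leq L$. By \eqref{eq:height}, $h(\gamma*\omega)\leq h(\omega)+L|\gamma|$. For $t\in S_\Lambda$ and $y\in X_\Gamma$ we have $h(t*y)\leq h(y)+1$, and therefore $h(t\cdot y)\leq h(y)+1+L^2$. So $u\mapsto h(x_u)$ is $(L^2+1)$-Lipschitz on $\Lambda$ for every $x$.

Fix $k\geq1$ and take $n$ so large that $\mu\{y\in X_\Gamma:h(y)>n\}<1/(3k)$. On a $kn$-triangle $T$, mark at most $3k$ vertices so that every vertex of $T$ is within $n$ of a marked one. Some $x$ satisfies $h(x_u)\leq n$ for all marked $u$, and hence $h(x_u)\leq(L^2+2)n$ for all $u\in T$. By \eqref{eq:key},
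\[
\eta(kn)\leq(L^2+2)n+L(R_{kn}+L).
\]
So $\limsup_m\eta(m)/m\leq(L^2+2)/k$ for every $k$.
\end{proof}

For the second part, a count of visual angles replaces Lemma~\ref{lem:log}.

\begin{proof}[Proof of Theorem~\ref{thm:further}(ii)]
Fix $o\in\mathbb H^N$ and put $\|\gamma\|=d(o,\gamma o)$. The action of $\Gamma$ on $\mathbb H^N$ is proper and cocompact. So $|\gamma|=O(1+\|\gamma\|)$, and there are $O(e^{(N-1)R})$ elements with $\|\gamma\|\leq R$. Choose $\theta$ with $1<\theta<p/(N-1)$, and set
\[
Z(y)=\sup_{\gamma\in\Gamma}e^{-\|\gamma\|}h(\gamma*y)^\theta\qquad(y\in X_\Gamma).
\]
By \eqref{eq:height} and \eqref{eq:tail}, the function $y\mapsto h(\gamma*y)$ has norm $O(1+|\gamma|)$ in $\LL^p(X_\Gamma)$. Hence, for some constant $C$,
\[
\int_{X_\Gamma}Z^{p/\theta}\,d\mu\leq C\sum_{\gamma\in\Gamma}e^{-p\|\gamma\|/\theta}(1+|\gamma|)^p<\infty .
\]
As $p/\theta>1$, the function $Z$ is integrable.

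Let $T$ be an $n$-triangle with sides $P_1,P_2,P_3$. In sums over a side we count vertices with multiplicity. Choose $x$ such that $\sum_i\sum_{u\in P_i}Z(x_u)\leq3(n+1)\|Z\|_1$. By \eqref{eq:step}, the map $u\mapsto f(u)o$ is $L$-Lipschitz for some $L$ independent of $x$. The images of the corners of $T$ span a geodesic triangle of $\mathbb H^N$. Choose $w\in\Gamma$ such that $wo$ is at uniformly bounded distance from its three sides. We claim that for some $\kappa>0$ independent of $n$, $T$ and $x$,
\begin{equation}\label{eq:angle}
\sum_{u\in P_i}e^{-\|w\inv f(u)\|}\geq\kappa\qquad(i=1,2,3).
\end{equation}
Let $m$ be the point nearest to $wo$ on the geodesic side corresponding to $P_i$. The claim is clear if $d(m,f(u)o)\leq L+1$ for some $u\in P_i$. Otherwise, join the successive points $f(u)o$ by geodesic segments, and project them radially to the unit tangent sphere at $m$. The resulting path joins antipodal points, so it has length at least $\pi$. A segment starting at distance $\ell>L+1$ from $m$ contributes at most $L/\sinh(\ell-L)=O(e^{-\ell})$. Since $d(m,wo)$ is bounded, \eqref{eq:angle} follows.

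By \eqref{eq:back}, every $u\in P_i$ satisfies $e^{-\|w\inv f(u)\|}d(g(w),P_i)^\theta\leq Z(x_u)$. Summing over $u$ gives $\kappa\,d(g(w),P_i)^\theta\leq3(n+1)\|Z\|_1$. Therefore $\eta(n)=O(n^{1/\theta})=o(n)$.
\end{proof}

\end{document}
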